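\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sq}{\mathsf{q}}
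\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\del}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Specm}{\operatorname{Specm}}

\begin{document}
\title[The Azumaya locus of the Witt--Jacobson Lie algebras]{The defining relations of the centre and the Azumaya locus of the Witt--Jacobson Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification} (2020). Primary 17B35, 17B50. Secondary 17B66, 16H05.}

\begin{abstract}
Let $\L=W(n)$ be a Witt--Jacobson Lie algebra over an algebraically closed field of characteristic $p$, and let $Z$ be the centre of its enveloping algebra. For $n=2$ and $p>3$, Ma and Premet found the defining relations of $Z$ and its Azumaya locus. We do the same for all $n\ge3$ when $p>3$, and for all $n\ge5$ when $p=3$. The relations are given by one closed formula. We deduce from it that a simple $\L$-module has maximal dimension if and only if its $p$-character is regular. We also give an explicit test for regularity and count the simple modules with any regular $p$-character.
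\end{abstract}
\maketitle

\section{Introduction and preliminaries}
\subsection{}\label{ss:1.1}
We work over an algebraically closed field $\k$ of characteristic $p$. Put $\O=\k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ and $\L=W(n)=\Der\O$. The group $G=\operatorname{Aut}\O$ is connected, its Lie algebra $\L_{(0)}$ is the stabiliser in $\L$ of the maximal ideal of $\O$, and its characters are the powers of the determinant of the linear part. Write $n=2m+\delta$ with $\delta\in\{0,1\}$ and set
$$s=n-m-1,\qquad N=s(p-1),\qquad l=(2-\delta)p^s,\qquad r=(np^n-l)/2 .$$
Thus $l=2p^{m-1}$ for even $n$ and $l=p^m$ for odd $n$. Our standing assumption is that
\begin{equation}\label{eq:hyp}
p>3\ \text{ and }\ n\ge3,\qquad\text{or}\qquad p=3\ \text{ and }\ n\ge5.
\end{equation}
Equivalently, $p$ is odd and $N\ge4$.

\subsection{}\label{ss:1.2}
Let $Z$ be the centre of $U=U(\L)$. The $p$-centre $Z_p$ is the polynomial ring in the elements $z_b=b^p-b^{[p]}$, where $b$ runs over the monomial basis of $\L$. Substituting $z_b$ for $b$ in $f\in S(\L)=\k[\L^*]$ gives an element $f(\underline z)\in Z_p$. Let $Q$ and $Q_p$ be the fields of fractions of $Z$ and $Z_p$, and let $\Psi\colon\Specm Z\to\L^*$ be the map taking a central character to its $p$-character; up to a Frobenius twist it is a finite morphism. The reduced enveloping algebra at $\chi\in\L^*$ is denoted by $U_\chi(\L)$.

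A function $\xi\in\L^*$ is {\it regular} if its stabiliser $\L_\xi$ has the least possible dimension $\operatorname{ind}\L$. This gives a partition $\L^*=\L^*_{\rm reg}\sqcup\L^*_{\rm sing}$. If $M(\L)$ is the largest dimension of a simple $\L$-module, then the {\it Azumaya locus} $\Omega\subseteq\Specm Z$ consists of the central characters of the simple modules of dimension $M(\L)$. We shall use four general results.
\begin{itemize}
\item[(A)] $Z$ is an integrally closed domain, $\Omega$ is open and dense, and $M(\L)^2\,[Q:Q_p]=p^{\dim\L}$; see \cite{Za}.
\item[(B)] The set $\mathcal X$ of those $\chi$ for which $U_\chi(\L)$ has a module of dimension not divisible by $p^{(\dim\L-\operatorname{ind}\L)/2}$ is closed, and its associated cone lies in $\L^*_{\rm sing}$; see \cite[Proposition~5.2]{PS}. Hence $\dim\mathcal X\le\dim\L^*_{\rm sing}$.
\item[(C)] If the complement of $\Omega$ has codimension $\ge2$, then $\Omega$ is the smooth locus of $\Specm Z$. This is \cite[Theorem~3.8]{BG} for the Auslander-regular Macaulay ring $U$.
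\item[(D)] If $\operatorname{ind}\L$ elements of $S(\L)^\L$ have linearly independent differentials outside a closed set of codimension $\ge2$, then the monomials in them with exponents $<p$ form a basis of $S(\L)^\L$ over $S(\L)^p$; see \cite[Theorem~5.4]{Sk}.
\end{itemize}

\subsection{}
The simple $W(1)$-modules were classified by Chang \cite{Ch}. For $n=2$ and $p>3$, Ma and Premet \cite{MP} showed that $Z$ is generated over $Z_p$ by two elements subject to the relations
\begin{equation}\label{eq:MP}
u^p+uv=F_1(\underline z),\qquad v^p-w(\underline z)^{p-2}u=F_2(\underline z),
\end{equation}
and that $\Omega=\Psi^{-1}(\L^*_{\rm reg})$. They also showed that the last equality is false for $W(2)$ when $p=2,3$. Generators of this centre were found independently by Bedratyuk \cite{Be}. The description of $\Psi(\Omega)$ for general $n$ is posed as an open problem in \cite[1.3]{MP}, and the explicit description of $Z$ is posed in the introduction to \cite{Be}.

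The index of $W(n)$ was computed by Krylyuk \cite{Kr}. Among recent related results, Shi \cite{Shi} determined, for restricted Lie algebras of dimension $<p$, the $p$-characters at which all simple modules have maximal dimension. Ma \cite{Ma} found that dimension for the Melikian algebra. Neither result applies to $W(n)$.

We solve both problems under the assumption \eqref{eq:hyp}. Together with \cite{Ch} and \cite{MP}, this determines $\Psi(\Omega)$ for every $n$ when $p>3$. We do not treat $p=2$, nor $p=3$ with $n=3,4$.

\subsection{}\label{ss:1.4}
To state the results we adjoin one variable. Put
$$\tO=\O[t]/(t^p-1),\qquad E=t\,\del/\del t,\qquad \vol=t^{-2}dt\wedge dx_1\wedge\dots\wedge dx_n.$$
The ring $\tO$ is local, and $f(o)\in\k$ denotes the residue class of $f\in\tO$. The {\it weight} of a function, form or derivation is its eigenvalue, in $\Fp$, under the Lie derivative $L_E$. By means of $D\mapsto D+\operatorname{div}(D)E$ we identify $\L$ with the restricted Lie algebra of derivations of $\tO$ that have weight $0$ and preserve $\vol$.

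For $f\in\O$ let $\int tf$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in $f$. This functional on $t\O$ is $\L$-invariant. For each $\xi\in\L^*$ there is a unique $1$-form $\hat\xi\in\sum_it\O\,dx_i$ such that $\xi(D)=\int\hat\xi(D)$ for all $D\in\L$. Put $\omega=d\hat\xi$, and let $\omega^{(k)}$ be its $k$-th divided exterior power. Define a derivation $X$ of $\tO$, and for odd $n$ a function $P$, by
\begin{align*}
&\iota_X\vol=\omega^{(m)}&&(n\text{ even}),\\
&\iota_X\vol=-dP\wedge\omega^{(m)},\qquad P\,\vol=\omega^{(m+1)}&&(n\text{ odd}).
\end{align*}
Then $X$ has weight $m+1$ or $2m+3$, respectively, and $P$ has weight $m+2$. Put
$$X_i=X^{p^i}\quad(i\ge0),\qquad h_i=\hat\xi(X_i)\quad(i\ge1).$$
For even $n$ set $h_0=0$ and $w=(h_1,\dots,h_m)$. For odd $n$ set $h_0=P^2/2$ and $w=(P,h_1,\dots,h_m)$. In both cases the tuple $w$ has $s+1$ entries. All these objects depend polynomially on $\xi$.

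\subsection{}\label{ss:1.5}
For even $n$ let $\A=\k[H_1,\dots,H_m]$ and $H_0=0$. For odd $n$ let $\A=\k[T,H_1,\dots,H_m]$ and $H_0=T^2/2$. Give $H_1,\dots,H_m$ weight $1$ and $T$ weight $m+2$, so that the substitution $a\mapsto a(w)$ preserves weights. Let $\K$ be the set of tuples $g=(g_0,\dots,g_m)\in\A^{m+1}$ such that the weight of $g_i$ is opposite to that of $X_i$ and
$$\textstyle\sum_{i=0}^mg_i\,dH_i=df_g$$
for some (necessarily unique) $f_g\in\A$ of weight $1$. For $g\in\K$ put
$$\Phi_g(\xi)=\textstyle\sum_{i=0}^mg_i(w)X_i,\qquad g_i^\circ(\xi)=g_i(w(o)).$$
Thus $g_i^\circ\in S(\L)$.

For even $n$ we identify $g$ with the pair $(f_g,g_0)$, which is subject only to the conditions on weights. For odd $n$ we identify $g$ with $f_g$, an arbitrary polynomial of weight $1$ without terms linear in $T$. It follows that $\K$ is a free $\A^p$-module with the following basis $\B$ of size $l$, where $a\in\{0,\dots,p-1\}^m$ and congruences are modulo $p$:
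\begin{align*}
&(H^a,0)\ \text{ with }|a|\equiv1,\qquad(0,H^a)\ \text{ with }|a|\equiv-m-1&&(n\text{ even}),\\
&T^bH^a\ \text{ with }b\in\{0,2,3,\dots,p-1,p+1\},\quad(m+2)b+|a|\equiv1&&(n\text{ odd}).
\end{align*}
Put $a^*=(p-1,\dots,p-1)-a$. Let $g\mapsto g^*$ be the involution of $\B$ that exchanges $(H^a,0)$ with $(0,H^{a^*})$, respectively $T^bH^a$ with $T^{p+1-b}H^{a^*}$. For $1\le i\le m$ let $e_i\in\B$ be the element with $f_{e_i}=H_i$, so that $\Phi_{e_i}=X_i$.

\begin{Theorem}\label{main1}
We have $\operatorname{ind}\L=l$, and $\L^*_{\rm sing}$ has codimension $\ge2$. A function $\xi$ is regular if and only if the derivations $\Phi_g(\xi)$, $g\in\B$, are linearly independent, and then they form a basis of $\L_\xi$. There are unique $F_g\in S(\L)$ such that
$$X_{m+1}=(-1)^m\textstyle\sum_{g\in\B}F_{g^*}\Phi_g .$$
They are homogeneous $G$-semi-invariants with $dF_g=\Phi_g$, and the monomials in them with exponents $<p$ form a basis of $S(\L)^\L$ over $S(\L)^p$.
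\end{Theorem}

\subsection{}
The next two theorems are our main results.

\begin{Theorem}\label{main2}
There are $G$-semi-invariant elements $u_g\in Z$, $g\in\B$, with principal symbols $F_g$, which generate $Z$ over $Z_p$ subject to the defining relations
\begin{equation}\label{eq:rel}
u_g^p\,-\,\sum_{i=1}^{m}g_{i-1}^\circ(\underline z)\,u_{e_i}\,-\,\frac{(-1)^m}{2}\,g_m^\circ(\underline z)\sum_{g'\in\B}u_{g'}u_{g'^*}\,=\,F_g(\underline z)\qquad(g\in\B).
\end{equation}
\end{Theorem}

For $n=2$ the set $\B$ consists of $(H_1,0)$ and $(0,H_1^{p-2})$, and \eqref{eq:rel} takes the shape \eqref{eq:MP}. For $n=3$ and $p=5$ we have $\B=\{H_1,T^2,T^3H_1^2,T^4H_1^4,T^6H_1^3\}$, and the generators have degrees $16,4,38,72,60$. One step in the proof is the equality $M(\L)=p^r$ predicted by Weisfeiler and Kac \cite{WK}.

\begin{Theorem}\label{main3}
We have $\Omega=\Psi^{-1}(\L^*_{\rm reg})$. In other words, a simple $\L$-module with $p$-character $\chi$ has the maximal dimension $p^r$ if and only if the derivations $\Phi_g(\chi)$, $g\in\B$, are linearly independent.
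\end{Theorem}

\begin{Corollary}\label{cor}
If $\chi$ is regular, then $U_\chi(\L)$ is the algebra of $p^r\times p^r$ matrices over a commutative algebra of dimension $p^l$. It has exactly $p^{d}$ simple modules, where $d\le m+1$ is the dimension of the maximal torus of $\L_\chi$. The extension $Q/Q_p$ has degree $p^l$ and separable degree $p^{m+1}$.
\end{Corollary}

This differs from the case $n=2$, where $Q/Q_p$ is separable and a regular $p$-character may have $p^2-p$ simple modules \cite[1.6]{MP}.

\subsection{}
The passage from $\O$ to $\tO$ is a modular form of symplectisation. It turns a generic $\xi$ into an integrable system, which we study in action-angle coordinates in Section~\ref{s:2}. As in \cite{MP,Be}, we realise $\L^*$ by twisted tensors, compare the invariants with Pfaffians, and apply (D).

In those papers the central elements are obtained by lifting invariants. We identify them instead by their values on a family of induced modules (Section~\ref{s:3}). The family is built by the usual orbit-method device of inducing a Weil representation from the middle of a filtration; compare \cite{Ch,Shi,Ma}.

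In Section~\ref{s:4} we apply the Jacobian criterion, as Ma and Premet do over the singular functions. The form of \eqref{eq:rel} lets us do so at every point, without normal forms for the elements of $\L^*$.

\section{Symmetric invariants of $\L$}\label{s:2}
\subsection{}\label{ss:2.1}
The coadjoint action corresponds to the Lie derivative of $\hat\xi$, so the constructions of \ref{ss:1.4} are $\L$-equivariant. An element $\gamma\in G$ with Jacobian $j_\gamma$ extends to $\tO$ by $t\mapsto tj_\gamma/j_\gamma(0)$. The extension commutes with $E$ and multiplies $\vol$ and $\int$ by scalars. Hence the $X_i$ and the $\Phi_g$ with $g\in\B$ are $G$-equivariant up to characters. They are also homogeneous in $\xi$ and defined over $\Fp$. We have $\deg X=m$ for even $n$, while $\deg P=m+1$ and $\deg X=n$ for odd $n$. Since $\deg h_i=p^i\deg X+1$, summing a geometric progression gives
\begin{equation}\label{eq:deg}
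\deg\Phi_g+\deg\Phi_{g^*}=\deg X_{m+1}-1,\qquad\textstyle\sum_{g\in\B}\deg\Phi_g=r.
\end{equation}

\begin{Lemma}\label{L:2.1}
For all $i\ge0$ the derivation $X_i$ preserves $\vol$, kills the entries of $w$, and satisfies $\iota_{X_i}\omega=-dh_i$. For $i\ge1$ it lies in $\L_\xi$. For $g\in\K$ we have
$$\Phi_g\in\L_\xi,\qquad\hat\xi(\Phi_g)=f_g(w),\qquad\Phi_g^{[p]}=\textstyle\sum_{i=0}^m(g_i^\circ)^pX_{i+1}.$$
\end{Lemma}
\begin{proof}
We use the identities $\iota_E\omega=\hat\xi$ and $\iota_Y\omega^{(k+1)}=\iota_Y\omega\wedge\omega^{(k)}$. The form $\iota_X\vol$ is closed, so $X$ preserves $\vol$. For even $n$ we have $\omega(Y,X)\vol=\iota_Y\omega\wedge\omega^{(m)}=\iota_Y\omega^{(m+1)}=0$ for all $Y$. For odd $n$ we have $\iota_X\omega\wedge\omega^{(m)}=-P\,dP\wedge\omega^{(m)}$. This gives $\iota_X\omega=-P\,dP$ if $\omega$ is nondegenerate, and hence for all $\xi$ by density.

So $X$, and with it every $X_i$, preserves $\omega$ and $\vol$, and therefore $P$. For $i\ge1$ the derivation $X_i$ has weight $0$. It thus preserves $\hat\xi$, which means that $\iota_{X_i}\omega=-dh_i$. Moreover $X(h_i)=\omega(X,X_i)=-X_i(h_0)=0$.

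It follows that $\Phi_g$ has weight $0$, preserves $\vol$, and satisfies $\iota_{\Phi_g}\omega=-d(f_g(w))$. Hence $\Phi_g\in\L_\xi$, and contraction with $E$ gives $\hat\xi(\Phi_g)=f_g(w)$. The last formula holds because the $X_i$ commute and kill the $g_j(w)$.
\end{proof}

Let $K$ be the $\k$-span of $\B$, with the symmetric form $(g,g')=(-1)^m\delta_{g^*,g'}$ for $g,g'\in\B$. Let $\res\colon\A\to\A^p$ be the coefficient of the top monomial in the $\A^p$-basis of monomials with exponents $<p$; it extends to localisations. Inspection of exponents shows that
\begin{equation}\label{eq:form}
(g,g')=(-1)^m\res(f_gg'_0+f_{g'}g_0)\quad(n\text{ even}),\qquad(g,g')=(-1)^m\res(T^{-2}f_gf_{g'})\quad(n\text{ odd}).
\end{equation}

\subsection{}\label{ss:2.2}
Rename the generators of $\O$ as $x_0,\dots,x_m,y_1,\dots,y_s$. Let $\C\subset\O$ be the subalgebra generated by the $y_i$, let $\m$ be its maximal ideal, and put $J=\m\O$. Note that $\m^N\ne0=\m^{N+1}$. We use two commuting frames $\del_0,\dots,\del_m$ in the variables $x_j$.
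\begin{itemize}
\item The {\it toral} frame is $\del_j=(1+x_j)\,\del/\del x_j$.
\item The {\it nilpotent} frame is $\del_j=\Delta^{p^j}$, where $\Delta=\sum_j(x_0\cdots x_{j-1})^{p-1}\del/\del x_j$; see \cite{Pr}. If $\deg x_j=p^j$, then $\Delta$ has degree $-1$ and acts on the polynomials in the $x_j$ with one Jordan block. So the matrix $(\del_j(x_i))$ is triangular with diagonal in $\k^\times$.
\end{itemize}
In either case let $\t$ be the span of the frame, let $\theta_j$ be the dual closed $1$-forms, and put
$$t'=t\,(\theta_0\wedge\dots\wedge\theta_m)/(dx_0\wedge\dots\wedge dx_m),\qquad\tC=\C[t'],\qquad\mu=t'^{-2}dt'\wedge dy_1\wedge\dots\wedge dy_s.$$
Then $\t$ kills $\tC$, and $\vol=\pm\mu\wedge\theta_0\wedge\dots\wedge\theta_m$.

Consider the functions $\lambda$ with $\hat\lambda=\sum_j\rho_j\theta_j$, where $\rho_j\in t'\C$. For them $\omega=\sum d\rho_j\wedge\theta_j$ and $X=\sum\nu_j\del_j$, where $\nu_j\in\tC$ is given by
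\begin{equation}\label{eq:nu}
\nu_j\mu=\pm\bigwedge_{i\ne j}d\rho_i\quad(n\text{ even}),\qquad P\mu=\pm\bigwedge_id\rho_i,\quad\nu_j\mu=\pm dP\wedge\bigwedge_{i\ne j}d\rho_i\quad(n\text{ odd}).
\end{equation}
Hence $X_i=\sum_j\nu_j(o)^{p^i}\del_j^{\,p^i}\in\t$ for $i\ge1$. Let $\sj\in\tC$ be the determinant of $X_0,\dots,X_m$ with respect to the frame. Contracting the definition of $X$ with $X_1,\dots,X_m$ gives
\begin{equation}\label{eq:jac}
dw_1\wedge\dots\wedge dw_{s+1}=\pm\,\sj\,\mu.
\end{equation}

\begin{Lemma}\label{L:2.2}
Suppose $\sj(o)\ne0$. Then the monomials in $w$ with exponents $<p$ form a basis of $\tC$, and both $g\mapsto\Phi_g(\lambda)$ and $g\mapsto(f_g(w),g_0(w))$ are injective on $K$.
\end{Lemma}
\begin{proof}
The first claim follows from \eqref{eq:jac}. For $g\in K$ the polynomial $g_0$ has degree $<p$ in each variable, so $g_0(w)=0$ implies $g_0=0$. In that case $f_g$ and all $g_i$ have degree $<p$ in each variable. As $\Phi_g=0$ implies $g_i(w)=0$ for all $i$, both maps are injective.
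\end{proof}

Take the nilpotent frame. For $1\le k\le m$ define $\eta_k\in\L^*$ by
$$(\rho_1,\dots,\rho_m)=t'(y_1,\dots,y_{k-1},1,y_k,\dots,y_{m-1}),$$
with $\rho_0=0$ for even $n$ and $\rho_0=t'y_m^2/2$ for odd $n$. In the odd case $P=\pm t'^{m+2}y_m$. For $n=3$ define also $\eta_0$ by $(\rho_0,\rho_1)=t'(1,y_1)$; here $P=\pm t'^3$ and $p>3$. In all cases \eqref{eq:nu} gives $\nu_0(o)\ne0$ and $\nu_j(o)=0$ for $j>0$. So Lemma~\ref{L:2.2} applies to every $\eta_k$.

\subsection{}\label{ss:2.3}
From now on $\t$, $t'$ and $\theta_j$ refer to the toral frame. Let $\Lambda\subset\L^*$ be the space of the functions $\lambda$ above, and put $\fa=\C\t$. Restriction identifies $\Lambda$ with $\fa^*$. Let $\Lambda^\circ\subset\Lambda$ be given by $\sj(o)\ne0$ and, for odd $n$, $P(o)\ne0$. Now $\sj(o)$ is a Moore determinant, so it is nonzero exactly when the $\nu_j(o)$ are linearly independent over $\Fp$. The map $\rho\mapsto\nu(o)$ is nonzero and is $\mathrm{GL}_{m+1}$-equivariant up to a character. Hence $\Lambda^\circ\ne\varnothing$.

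Fix $\lambda\in\Lambda^\circ$, put $\alpha=t'^{-1}\hat\lambda$, and let $B(Y,Y')=\lambda([Y,Y'])$. Let $X'\in\fa$ be obtained from $X$ by dividing by the appropriate power of $t'$. On a $\t$-weight space of $\O$ of nonzero $\t$-weight, $X'$ acts as multiplication by a unit of $\C$.

The $\C$-linear map $Y\mapsto(\alpha(Y),\iota_Yd\alpha)$ from $\fa$ to $\C\oplus\sum_i\C\,dy_i$ is given, up to units, by the Jacobian matrix of the $\rho_j$. For odd $n$ it is bijective. For even $n$ it kills $X'$, and by \eqref{eq:jac} it is bijective on $\sum_{i=1}^m\C X_i$. So there are unique $Y_0,\dots,Y_s$ in $\fa$, respectively in $\sum_{i=1}^m\C X_i$, with images $(1,0),(0,-dy_1),\dots,(0,-dy_s)$. For $f\in\O$ put
$$D(f)=fY_0+\textstyle\sum_{i=1}^s\big(\del_{y_i}(f)Y_i-Y_i(f)\del_{y_i}\big).$$
Then
\begin{equation}\label{eq:dec}
\L=\mathcal D\oplus\O X'\oplus D(\O),\qquad\mathcal D=\textstyle\bigoplus_{i=1}^s(\O Y_i\oplus\O\del_{y_i}),
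\end{equation}
where the summand $\O X'$ is omitted for odd $n$.

If $\alpha(Y)=0$, then $B(Y,Y')=\int t'\big(Y(\alpha(Y'))-d\alpha(Y,Y')\big)$. This shows that $\mathcal D$ is orthogonal to the other summands, that $\sum_{i\ge1}\O Y_i$ and $\sum\O\del_{y_i}$ are isotropic, and that
\begin{equation}\label{eq:B1}
B(fY_i,f'\del_{y_j})=\delta_{ij}\textstyle\int t'ff'.
\end{equation}
For even $n$ it also shows that $\O X'$ is isotropic and
\begin{equation}\label{eq:B2}
B(f'X',D(f))=\textstyle\int t'X'(f)f'.
\end{equation}

Let $n$ be odd. Then $\mathcal D=\ker\alpha$, and $D(\O)=\mathcal D^\perp$ is the normaliser of $\mathcal D$. Define $Y\in\Der\tO$ by $\iota_Y\omega=-d(t'f)$. It has weight $0$, preserves $\hat\lambda$ and satisfies $\alpha(Y)=f$, so it restricts to $D(f)$ on $\O$. As $Y$ preserves $P\vol$, the extension of $D(f)$ preserving $\vol$ is $Y+\varphi E$, where $\varphi=-Y(P)/P=P^{-2}X(t'f)$. This derivation sends $\hat\lambda$ to $\varphi\hat\lambda$. Therefore
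\begin{equation}\label{eq:B3}
B(D(f),D(f'))=-\textstyle\int t'\,(t'^{m+2}/P)^2\,X'(f)f'.
\end{equation}

Let $\w$ be the sum of $\mathcal D$ and the nonzero $\t$-weight spaces of $\L$. By \eqref{eq:B1}--\eqref{eq:B3}, the form $B$ is nondegenerate on $\w$. Its orthogonal complement is $\z=\C X'\oplus D(\C)$, without the first summand for odd $n$. This space lies in the abelian algebra $\fa$, so
\begin{equation}\label{eq:stab}
\L_\lambda=\z\subset\fa,\qquad\dim\z=l,\qquad\L=\z\oplus\w.
\end{equation}

It follows that $\L\cdot\lambda+\Lambda=\L^*$. Now $\L=\L_{(0)}+\t+W(s)$, where $W(s)=\Der\C$, and both $\t$ and $W(s)$ preserve $\Lambda$. Thus $\L_{(0)}\cdot\lambda+\Lambda=\L^*$, and {\it the action map $G\times\Lambda\to\L^*$ is dominant and separable}. In particular $\operatorname{ind}\L=l$.

\subsection{}
Put $\Phi=\bigwedge_{g\in\B}\Phi_g\colon\L^*\to\bigwedge^l\L$.
\begin{Proposition}\label{P:2.3}
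The zero set of $\Phi$ is $\L^*_{\rm sing}$, and it has codimension $\ge2$.
\end{Proposition}
\begin{proof}
The greatest common divisor $q$ of the coordinates of $\Phi$ is a homogeneous $G$-semi-invariant, say of degree $e$ and character $\det^\kappa$. It does not vanish at any $\eta_k$.

Give $x_j$ degree $p^j$, and choose the integers $\deg y_i$ so that $t^{-1}\hat\eta_k$ is homogeneous of degree $p^k$. The sum $\Sigma_k$ of the degrees of all the variables is $1+mp^k$ for even $n$ and $(1+np^k)/2$ for odd $n$. The function $\eta_k$ is supported on the component of $\L$ of degree $(p-1)\Sigma_k-p^k$, and $q$ has degree $\kappa\Sigma_k$ in this grading. Hence
$$\kappa=e\,(p-1-p^k/\Sigma_k).$$
At least two values of $k$ are available, and they give different values of $p^k/\Sigma_k$. So $e=0$, and the zero set of $\Phi$ has codimension $\ge2$.

The $r$-th divided power of the form $\xi([\,\cdot\,,\cdot\,])$ defines a map $\mathrm{Pf}\colon\L^*\to\bigwedge^{2r}\L^*\cong\bigwedge^l\L$ of degree $r$. It vanishes exactly on $\L^*_{\rm sing}$ and spans $\bigwedge^l\L_\xi$ elsewhere. By Lemma~\ref{L:2.1}, $\mathrm{Pf}=q'\Phi$ for a rational function $q'$. Since $q$ is constant, $q'$ is a polynomial, and by \eqref{eq:deg} it has degree $0$.
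\end{proof}

\subsection{}
For regular $\xi$ we can now write $X_{m+1}=\Phi_{\tau}(\xi)$ with a unique $\tau=\tau(\xi)\in K$. By Proposition~\ref{P:2.3}, $\tau$ extends to a polynomial map $\L^*\to K$. Put $F_g=(g,\tau)$. By \ref{ss:2.1}, the $F_g$ with $g\in\B$ are homogeneous, $\L$-invariant, $G$-semi-invariant and defined over $\Fp$.

\begin{Proposition}\label{P:2.4}
We have $dF_g=\Phi_g$ for $g\in\B$. Moreover,
\begin{equation}\label{eq:A}
\xi(X_i)=(e_i,\tau)\quad(1\le i\le m),\qquad\xi(X_{m+1})=\tfrac12(\tau,\tau).
\end{equation}
\end{Proposition}
\begin{proof}
The differential of an invariant lies in $\L_\xi$. So $dF_g$ is a combination of the $\Phi_{g'}$ whose coefficients are homogeneous semi-invariants. As $G\Lambda$ is dense, it suffices to prove $dF_g=\Phi_g$ at $\lambda\in\Lambda^\circ$. By \eqref{eq:stab} it is enough to pair both sides with $\zeta\in\Lambda$. A dot will denote the derivative in the direction $\zeta$.

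The determinant of $X_1,\dots,X_{m+1}$ with respect to the frame is $\sj^p$. Cramer's rule and Lemma~\ref{L:2.1} give
\begin{equation}\label{eq:tau}
\tau_0(w)=(-1)^m\sj^{p-1},\qquad f_\tau(w)=h_{m+1}.
\end{equation}
For $\varphi\in t'\C$, the number $\int\varphi$ is the top coefficient of $\varphi\mu$ in the coordinates $t',y_i$. Under a change of coordinates, the top coefficient of a form of top degree is multiplied by the $p$-th power of the Jacobian; this is the naturality of the Cartier operator (cf.\ \cite[2.4]{MP}). Writing $\res_w$ for the top coefficient of a function in the coordinates $w$, we get from \eqref{eq:jac}
\begin{equation}\label{eq:int}
\textstyle\int\varphi=\res_w(\varphi\,\sj^{p-1})=(-1)^m\res_w(\varphi\,\tau_0(w)).
\end{equation}
For $i\ge1$ the coefficients of $X_i$ on $\Lambda$ are $p$-th powers, so $\dot X_i=0$ and $\dot h_i=\hat\zeta(X_i)$. Differentiating the second equation in \eqref{eq:tau} and using $X_{m+1}=\sum\tau_i(w)X_i$, we obtain
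\begin{equation}\label{eq:dot}
f_{\dot\tau}(w)=\tau_0(w)\big(\hat\zeta(X)-\dot h_0\big).
\end{equation}

Let $n$ be even. If $g=(f,0)$, then \eqref{eq:form} and \eqref{eq:int} give $F_g=\int f(w)$, so $\dot F_g=\int\sum_ig_i(w)\hat\zeta(X_i)=\zeta(\Phi_g)$. If $g=(0,g_0)$, then \eqref{eq:form}, \eqref{eq:int} and \eqref{eq:dot} give $\dot F_g=\int g_0(w)\hat\zeta(X)=\zeta(\Phi_g)$.

Let $n$ be odd. The same three formulas give $\dot F_g=\int f_g(w)P^{-2}(\hat\zeta(X)-P\dot P)$. The $\rho_j$ are coordinates on $\tC$, so there is a derivation $v$ of $\tC$ of weight $0$ with $v(\rho_j)=\dot\rho_j$. From $\iota_{X_i}\omega=-dh_i$ we get $v(h_i)=\hat\zeta(X_i)$ for all $i\ge0$. By \eqref{eq:nu} we have $\dot P\mu=L_v(P\mu)$. Hence $\hat\zeta(X)-P\dot P=-P^2\operatorname{div}_\mu v$, and
$$\dot F_g=-\textstyle\int f_g(w)\operatorname{div}_\mu v=\int v(f_g(w))=\zeta(\Phi_g).$$

Finally, the functions $(e_i,\tau)$ and $\frac12(\tau,\tau)$ have differentials $X_i$ and $X_{m+1}$. They are homogeneous, by \eqref{eq:deg}, of degrees $\equiv1$ modulo $p$. So \eqref{eq:A} is Euler's identity.
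\end{proof}
Together with (D), this proves Theorem~\ref{main1}.

\section{The centre of $U(\L)$}\label{s:3}
\subsection{}
For $\lambda\in\Lambda$ define $\chi_\lambda\in\Lambda$ by
$$\chi_\lambda(x)^p=\lambda(x)^p-\lambda(x^{[p]})\qquad(x\in\fa).$$
The $p$-mapping sends $\fa$ to $\t$ and kills $\m\t$. Hence the coefficients $\rho_j$ of $\lambda-\chi_\lambda$ lie in $t'\m^N$, and $\lambda=\chi_\lambda$ on $J\L$.

\begin{Lemma}\label{L:3.1}
Let $\lambda\in\Lambda^\circ$ and $\chi=\chi_\lambda$. Then the $\nu_j(o)$, and the $X_i$ with $i\ge1$, are the same for $\lambda$ and $\chi$, and
$$F_g(\lambda)^p=F_g(\chi)^p+\lambda\big(\Phi_g(\chi)^{[p]}\big)\qquad(g\in\B).$$
\end{Lemma}
\begin{proof}
Let $\Theta\subset\Lambda$ be the subspace given by $\rho_j\in t'\m^N$. Formulas \eqref{eq:nu} involve at most two derivatives of the $\rho_j$, and $N\ge4$. So translations by $\Theta$ preserve $\nu_j(o)$, $\Lambda^\circ$ and the $X_i$ with $i\ge1$.

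We claim that $\tau$ is an affine function on $\chi+\Theta$. Put $I=\m^{N-1}\tC$, so that $I^2=0$. When $\chi$ is replaced by $\chi+\vartheta$ with $\vartheta\in\Theta$, the increments of $w$, $h_{m+1}$ and, for even $n$, $\sj^{p-1}$ lie in $I$ and are linear in $\vartheta$. Let $v$ be the derivation of $\tC$ taking the entries of $w=w(\chi)$ to their increments. Then $a(w(\chi+\vartheta))=(1+v)(a(w))$ for $a\in\A$, and $v(I)\subseteq\m^{2N-3}\tC=0$. By \eqref{eq:tau},
$$f_{\tau(\chi+\vartheta)}(w)=h_{m+1}(\chi+\vartheta)-v(h_{m+1}(\chi)),$$
which is affine in $\vartheta$. The function $\tau(\chi+\vartheta)_0(w)$ is affine too: for even $n$ by the same argument, and for odd $n$ by applying $P^{-1}\del/\del P$. The claim follows from Lemma~\ref{L:2.2}.

By Proposition~\ref{P:2.4} we now have $F_g(\lambda)=F_g(\chi)+(\lambda-\chi)(\Phi_g(\chi))$. Since $\Phi_g(\chi)\in\fa$, it remains to take $p$-th powers.
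\end{proof}

\subsection{}\label{ss:3.2}
Fix $\lambda\in\Lambda^\circ$. We filter $\L$ using \eqref{eq:dec}. For $f\in J^a$ and $i\ge1$ assign the orders
\begin{equation}\label{eq:ord}
fY_i,\ fX'\colon\ \ a-\delta/2,\qquad f\del_{y_i}\colon\ \ a-1-\delta/2,\qquad D(f)\colon\ \ a-1,
\end{equation}
where $fX'$ occurs only for even $n$. Let $\L^j$ and $\L^{>j}$ be the spans of these elements of order $\ge j$ and $>j$. They are compatible with the decomposition $\L=\z\oplus\w$, and we put $\w^j=\w\cap\L^j$.

We have $[\L^i,\L^j]\subseteq\L^{i+j}$. To see this, put
$$\t_0=\{x\in\t\mid\alpha(x)\in\m\},\qquad\L_{[j]}=J^{j+1}\L+J^j\t_0\quad(j\in\mathbb Z),$$
where $J^j=\O$ for $j\le0$. Since $\t$ is abelian and kills $\C$, we have $[\L_{[i]},\L_{[j]}]\subseteq\L_{[i+j]}$. The formula for $D(f)$ shows that $\L_{[j]}=\L^{j-\delta/2}$. This settles the even case. In the odd case one uses in addition that $D(\O)$ is a subalgebra normalising $\mathcal D$.

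Put $c=(N-1-\delta)/2$, so that $c\ge1$. For the pairing $\int t'ff'$ on $\O$, the orthogonal of $J^{a+1}$ is $J^{N-a}$. Also $\lambda(\L_{[N]})=0$. Hence \eqref{eq:B1}--\eqref{eq:B3} give
\begin{equation}\label{eq:dual}
(\L^{>j})^\perp=\z+\L^{2c-j}.
\end{equation}
The space $\z_+=\z\cap\L^1$ has codimension $m+1$ in $\z$, and $\L^1\subseteq J\L$. So $\z=\t\oplus\z_+$. Set
$$\fb=\z+\L^c=\t\ltimes\fb_+,\qquad\fb_+=\z_++\L^c=\fb\cap J\L,\qquad V=\fb/\fb^\perp\cong\w^c/\w^{>c}.$$
Here $\fb^\perp=\z+\L^{>c}$ and $[\fb_+,\fb_+]\subseteq\L^{>c}$.

The algebra $\fb_+$ is spanned by elements with zero $p$-th power, so $\fb$ is restricted. This is clear for $\z_+\subseteq\m\t$. As $p$ is odd, $\L^c$ is spanned by elements $fY_i$, $fX'$ with $f\in y\O$ and $f\del_{y_i}$, $D(f)$ with $f\in y^2\O$, for various $y\in\m$. Such an element maps $y^k\O$ to $y^{k+1}\O$ for all $k\ge0$, so its $p$-th power is zero.

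The symplectic space $V$ has only nonzero $\t$-weights (and $V=0$ for even $n$). It is therefore a sum of two $\t$-stable Lagrangian subspaces. Let $\mathsf W$ be the algebra generated by $V$ with relations $[v,v']=B(v,v')$ and $v^p=0$. Then $\mathsf W=\operatorname{End}M_0$, where $M_0$ is the truncated polynomial ring on one of the Lagrangians. We let $ab\in S^2V$ act on $V$ by
\begin{equation}\label{eq:sp}
y\mapsto B(a,y)b+B(b,y)a,
\end{equation}
which identifies $S^2V$ with $\mathfrak{sp}(V)$. Symmetrisation is then a Lie homomorphism $\sq\colon\mathfrak{sp}(V)\to\mathsf W$ with $[\sq(\sigma),v]=\sigma(v)$.

Let $x\in\t$ act on $M_0$ as $\lambda(x)+\sq(\ad_Vx)$, and let $y\in\fb_+$ act as $\lambda(y)$ plus its class in $V$. This is a representation of $\fb$, in which every $x\in\fb^\perp$ acts as $\lambda(x)+\sq(\ad_Vx)$. Its $p$-character is $\chi_\lambda|_\fb$. On $\fb_+$ one checks this with the spanning set above. On $\t$ it holds because $\sq(\ad_V\del_j)$ is diagonalisable with eigenvalues in $\Fp$. Put
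$$M_\lambda=U_{\chi_\lambda}(\L)\otimes_{U_{\chi_\lambda}(\fb)}M_0,\qquad\dim M_\lambda=p^{\operatorname{codim}\fb+\frac12\dim V}=p^r.$$

We record three properties of the construction.
\begin{itemize}
\item[(i)] All the spaces involved have bases depending regularly on $\lambda$. So the $M_\lambda$ are the fibres of a module that is free over $\k[\Lambda^\circ]$, and $M_\lambda$ is defined for points of $\Lambda^\circ$ over any commutative $\k$-algebra.
\item[(ii)] The decomposition \eqref{eq:dec} does not depend on the coordinates $y_i$ of $\C$, and the filtration and $M_\lambda$ depend on them only through $\m$.
\item[(iii)] Up to isomorphism, $M_\lambda$ is determined intrinsically by $\t$, $\chi_\lambda$ and $\lambda|_\t$. Indeed, these data determine $\C=\O^\t$, the ideal $J$, and $\lambda$ on $\t+J\L$. They then determine $\t_0=\{x\in\t\mid\lambda(J^Nx)=0\}$ and $\L^{>c}=\L_{[N/2]}$. As $[\L,\L^{>c}]\subseteq J\L$, they determine $\fb=(\L^{>c})^\perp$, and finally $\fb_+$ and $\lambda|_\fb$.
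\end{itemize}

\subsection{}
The next result is the key step. It says that $M_\lambda$ does not change when $\m$ is moved infinitesimally.

\begin{Proposition}\label{P:3.2}
Let $\lambda\in\Lambda^\circ$, $A\in W(s)$ and $\epsilon^2=0$. Then $M_{\lambda+\epsilon A\cdot\lambda}\cong M_\lambda[\epsilon]$ as $U[\epsilon]$-modules.
\end{Proposition}
\begin{proof}
Both modules have $p$-character $\chi=\chi_\lambda$, because $A\cdot\lambda$ vanishes on $\t$. The automorphism $1-\epsilon A$ of $\O[\epsilon]$ induces an inner automorphism of $U[\epsilon]$, fixes $\t$, and takes $\lambda+\epsilon A\cdot\lambda$ to $\lambda$. By (ii), the first module is isomorphic to the module $M'$ constructed from $\lambda$ and the ideal $(1-\epsilon A)\m[\epsilon]$. We mark the objects attached to $M'$ with primes.

{\it Step 1: the new filtration.} Let $\psi$ be the linear map that replaces $f$ by $-A(f)$ in each of the elements \eqref{eq:ord}. It commutes with $\t$, preserves $\z$ and $\w$, and lowers order by at most $1$. The new filtration is the image of the old one under $1+\epsilon\psi$. Both satisfy \eqref{eq:dual} for the same form $B$. So, if $\psi^*$ is the adjoint of $\psi$ on $\w$, then $\psi+\psi^*$ preserves every $\w^j$. Put $\phi=\frac12(\psi-\psi^*)\in\mathfrak{sp}(\w)$, and extend it by zero on $\z$. Then
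$$\w'^j=(1+\epsilon\phi)\w^j[\epsilon],\qquad\fb'=(1+\epsilon\phi)\fb[\epsilon].$$
We use $1+\epsilon\phi$ to identify the symplectic module $V[\epsilon]$ with $V'$, and hence $M_0[\epsilon]$ with $M_0'$. An element $x\in\z$ then acts on $V'$ as $\ad x+\epsilon[\ad x,\phi]$.

{\it Step 2: quadratic elements.} Put $\bar y=y-\lambda(y)\in U$ for $y\in\L$, so that $[\bar x,\bar y]=\overline{[x,y]}+B(x,y)$. Define a linear map $S^2\L\to U$ by $\langle ab\rangle=\frac12(\bar a\bar b+\bar b\bar a)$. Let $S^2\L$ act on $\L/\z$ by \eqref{eq:sp}, and filter it by total order. We claim that if $\sigma\in S^2\L$ has order $\ge2c$, then $\langle\sigma\rangle$ preserves $M_0\subset M_\lambda$ and acts on it as
\begin{equation}\label{eq:quad}
\sq(\sigma|_V)-\tfrac12\tr\big(\sigma|_{\fb^\perp/\z}\big).
\end{equation}
It suffices to take $\sigma=ab$ with either $a,b\in\L^c$ or $b\in\L^{>c}$. In the first case the claim holds by the definition of $\sq$, and the trace is $0$. In the second case $\bar b$ and $\overline{[b,a]}$ kill $M_0$, so $\langle ab\rangle$ acts as $\frac12B(b,a)$. Also $\sigma|_V=0$, and the trace is $B(a,b)$. This proves the claim. If $\sigma$ has order $>2c$, then it raises order, and \eqref{eq:quad} is zero.

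{\it Step 3: a second action of $\fb'$.} Regard $\phi$ as an element of $S^2\w$. By \eqref{eq:dual} it has order $\ge2c-1$. For $y\in\L$ we have $[\langle\phi\rangle,\bar y]=\overline{\phi(y)}-\langle(\ad y)\phi\rangle$, and so
\begin{equation}\label{eq:conj}
(1-\epsilon\langle\phi\rangle)\big(\bar y+\epsilon\,\overline{\phi(y)}\big)(1+\epsilon\langle\phi\rangle)=\bar y+\epsilon\langle(\ad y)\phi\rangle.
\end{equation}
The tensor $(\ad y)\phi$ is zero for $y\in\t$, and has order $\ge2c$ for $y\in\fb_+\subseteq\L^1$. By Step~2, $\fb'$ preserves $(1+\epsilon\langle\phi\rangle)M_0[\epsilon]\subset M_\lambda[\epsilon]$. We thus obtain a second action of $U_\chi(\fb')$ on $M_0[\epsilon]$, given by \eqref{eq:conj}. It agrees with the action on $M_0'$ modulo $\epsilon$.

{\it Step 4: the two actions agree on $\fb'^\perp$.} For $y\in\w^{>c}$ the tensor $(\ad y)\phi$ has order $>3c-1\ge2c$. So $\w'^{>c}$ acts through $\lambda$ in both. For $x\in\z$, Step~1 and \eqref{eq:quad} show that the two actions differ by $\frac\epsilon2\tr([\ad x,\phi]|_{\fb^\perp/\z})$. This trace is the coefficient of $\epsilon$ in the trace of $\ad x$ on $\fb'^\perp/\z[\epsilon]$.

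At every $\k$-point of $\Lambda^\circ$, the action of $\z$ on $\fb^\perp/\z$ is traceless. Indeed, $\z_+$ acts nilpotently, and all nonzero $\t$-weights occur with the same multiplicity and have sum zero. As $\Lambda^\circ$ is reduced, the action is also traceless at the point $\lambda+\epsilon A\cdot\lambda$. So the difference vanishes.

{\it Step 5.} Both actions of $U_\chi(\fb'_+)$ therefore factor through its quotient by the elements $\bar y$ with $y\in\fb'_+\cap\fb'^\perp$. By the PBW theorem this quotient is the matrix algebra $\mathsf W[\epsilon]$. So the two actions are conjugate by some $1+\epsilon C$ with $C\in\mathsf W$. They agree on $\t$, so we may replace $C$ by its component of $\t$-weight zero. Then $1+\epsilon C$ intertwines the actions of all of $\fb'$. We obtain a $\fb'$-homomorphism $M_0'\to M_\lambda[\epsilon]$. The induced map $M'\to M_\lambda[\epsilon]$ is the identity modulo $\epsilon$, hence an isomorphism.
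\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{main2}]
Put $\mathcal Y=G\times\Lambda^\circ$. The twist of $M_\lambda$ by $\gamma\in G$ has $p$-character $\gamma\chi_\lambda$, and by \ref{ss:2.3} these are dense in $\L^*$. The set $\mathcal X$ of (B) is closed, proper and $G$-stable. So $M_\lambda$ is simple for generic $\lambda$, and by (i) the centre $Z$ acts on the whole family by scalars. This gives a $G$-equivariant homomorphism $Z\to\k[\mathcal Y]$. It is injective on $Z_p$, hence on $Z$, and we regard it as an inclusion. In particular the family meets $\Omega$. By (A) we get $M(\L)=p^r$ and $[Q:Q_p]=p^l$.

Define $G$-semi-invariant functions on $\mathcal Y$ by
$$u_g(\gamma,\lambda)=F_g(\gamma\lambda).$$
Since $F_g$ is semi-invariant and $\Phi_g=dF_g$, the identity of Lemma~\ref{L:3.1} holds for the pair $\gamma\lambda$, $\gamma\chi_\lambda$. Also $X_i(\gamma\lambda)=X_i(\gamma\chi_\lambda)$ for $i\ge1$. By Lemma~\ref{L:2.1},
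$$u_g^p=F_g(\underline z)+\textstyle\sum_{i=0}^mg_i^\circ(\underline z)\,(\gamma\lambda)\big(X_{i+1}(\gamma\lambda)\big).$$
In view of \eqref{eq:A}, this is \eqref{eq:rel}. These relations express $u_g^p$ by terms of degree $\le2<p$ in the $u_{g'}$. So the $Z_p$-algebra they define is spanned by the $p^l$ monomials with exponents $<p$. Consequently $Q'=Q_p(u_g\mid g\in\B)$ has degree $\le p^l$ over $Q_p$. We show that every $z\in Z$ lies in $Q'$.

{\it The element $z$ is purely inseparable over $Q'$.} It suffices to show that the values of $Z_p$ and of the $u_g$ at a point of $\mathcal Y$ determine the value of $z$. After translating by $G$, we may assume that $\gamma\chi_\lambda=\chi_{\lambda'}$ and $\tau(\gamma\lambda)=\tau(\lambda')$. By Lemma~\ref{L:3.1}, $X_i(\gamma\lambda)=X_i(\lambda')$ for $1\le i\le m+1$. These elements span both $\gamma\t$ and $\t$, so $\gamma$ normalises $\t$. By \eqref{eq:A}, $\gamma\lambda$ and $\lambda'$ agree on $\t$. By (iii), the twist of $M_\lambda$ by $\gamma$ is isomorphic to $M_{\lambda'}$, as required.

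{\it The element $z$ is separable over $Q'$.} Let $L\subset\k(\mathcal Y)$ be the field generated by $\k(G)^p$ and the functions $\chi_\lambda(x)^p$, $x\in\fa$. The extension $L/Q_p$ corresponds to the Frobenius twist of the action map $G\times\Lambda\to\L^*$, so it is separably generated. As $Q'/Q_p$ is algebraic, $LQ'/Q'$ is separably generated as well. It is therefore enough to prove that $z\in LQ'$.

The Lie algebra of $G$ kills $Z$. Together with Proposition~\ref{P:3.2}, this gives $z\in\k(G)^p\cdot\k(\Lambda)^{W(s)}$. By \eqref{eq:stab}, the space $W(s)\cdot\lambda$ has codimension $(m+1)p^s-sp^s=l$ in $\Lambda$, and its annihilator is spanned by the $dF_g$. Hence $\k(\Lambda)^{W(s)}$ is generated by $\k(\Lambda)^p$ and the functions $F_g(\lambda)$.

The character of $F_g$ has zero differential, so it lies in $\k(G)^p$, and $F_g(\lambda)\in LQ'$. By \eqref{eq:A}, the field $LQ'$ then contains
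$$\lambda(X_i)=\textstyle\sum_j\nu_j(o)^{p^i}\lambda(\del_j)\qquad(1\le i\le m+1).$$
Since $\nu_j(o)^p\in L$ by Lemma~\ref{L:3.1}, it contains all $\lambda(\del_j)$. So it contains $\lambda(x)^p=\chi_\lambda(x)^p+\lambda(x^{[p]})$ for all $x\in\fa$. Thus $\k(\Lambda)^p\subseteq LQ'$ and $z\in LQ'$.

We conclude that $Q\subseteq Q'$, and comparison of degrees gives $Q=Q'$. The $u_g$ are integral over $Z_p$, so by (A) they lie in $Z$.

It remains to find their symbols. Put $d_g=\deg F_g$, and let $e\ge0$ be minimal such that every $u_g$ has filtration degree $\le d_g+e$. If $g_i^\circ\neq0$, then $\deg g_i^\circ=d_g-1-\deg X_i$. So \eqref{eq:rel} and \eqref{eq:deg} give
$$\deg\big(u_g^p-F_g(\underline z)\big)\le pd_g-(p-1)+2e.$$
If $e>0$, then for some $g$ the left side equals $pd_g+pe$, which is impossible. Hence $e=0$ and $(\gr u_g)^p=F_g^p$, that is, $\gr u_g=F_g$. As $\gr Z\subseteq S(\L)^\L$, Theorem~\ref{main1} and induction on the degree show that the monomials in the $u_g$ with exponents $<p$ form a $Z_p$-basis of $Z$. The same monomials span the algebra defined by \eqref{eq:rel}, so that algebra is $Z$.
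\end{proof}

\section{The Azumaya locus of $U(\L)$}\label{s:4}
\subsection{}
In this section $\xi\in\L^*$ is arbitrary. We first restrict the differentials of the functions $\xi\mapsto w_k(o)$, which enter the Jacobian matrix of \eqref{eq:rel}.

\begin{Lemma}\label{L:4.1}
Let $\J$ be a proper ideal of $\tO$ stable under $X$ and $E$. Let $D\in\L$ be a linear combination of the differentials at $\xi$ of the functions $w_k(o)$. Then $\J^2D(\O)=0$ and $\J\,\hat\xi(D)=0$.
\end{Lemma}
\begin{proof}
Let a dot denote the derivative in the direction $\zeta\in\L^*$. Differentiating $\iota_{X_i}\omega=-dh_i$ gives
$$\iota_{\dot X_i}\omega+L_{X_i}\hat\zeta=d\big(\hat\zeta(X_i)-\dot h_i\big).$$
We have $\dot X_i=(\ad X)^{p^i-1}\dot X$ and $L_X\omega=0$. So the left side is obtained from that for $i=0$ by applying $L_X^{p^i-1}$. A function of weight $1$ is determined by its differential, whence
\begin{equation}\label{eq:hdot}
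\dot h_i=\hat\zeta(X_i)-X^{p^i-1}\big(\hat\zeta(X)-\dot h_0\big)\qquad(i\ge1).
\end{equation}
For odd $n$ we also have $\dot h_0=P\dot P$ and $\dot P\vol=d\hat\zeta\wedge\omega^{(m)}$.

Suppose that $\hat\zeta$ has coefficients in $\J^2$, or that $\hat\zeta=\varphi\hat\xi$ with $\varphi\in\J\cap\O$. For odd $n$ we get $\dot P\in\J$. In the first case this is clear. In the second, $\dot P=(m+1)\varphi P$, because $d\varphi\wedge\hat\xi\wedge\omega^{(m)}=E(\varphi)\omega^{(m+1)}=0$. By \eqref{eq:hdot}, all $\dot w_k$ lie in $\J$, for either parity of $n$. Thus $\int\hat\zeta(D)=0$ for all such $\zeta$. The lemma follows, since $\J=(\J\cap\O)\tO$ and the pairing $\int tff'$ on $\O$ is nondegenerate.
\end{proof}

\subsection{}\label{ss:4.2}
Let $\ii\subset\A$ be the maximal ideal of the point $w(o)$. We localise $\A$ and $\K$ at the maximal ideal $\ii^{(p)}=\{a^p\mid a\in\ii\}$ of $\A^p$, keeping the notation. Call $g\in\K$ {\it flat} if $g_i\in\ii^2$ for all $i$. For flat $g$ the functions $g_i^\circ$ vanish at $\xi$ together with their differentials. Every $g\in\ii^{(p)}\K$ is flat and has $\Phi_g(\xi)=0$. So we may identify $K$ with $\K/\ii^{(p)}\K$.

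Put $a_i=\del a/\del H_i$ for $a\in\A$ and $i\ge1$. Put $a_0=0$ for even $n$ and $a_0=T^{-1}\del a/\del T$ for odd $n$. The elements $a$ of weight $0$ with $a_0\in\A$ form a ring. It acts on $\K$, and on $K$, by multiplying $(f_g,g_0)$, respectively $f_g$. Explicitly, $(ag)_i=ag_i+a_if_g$, so that
\begin{equation}\label{eq:mult}
\Phi_{ag}=a(w)\,\Phi_g+\hat\xi(\Phi_g)\textstyle\sum_{i=0}^ma_i(w)X_i .
\end{equation}
Let $\jj$ be the ideal generated by the weight vectors in $\ii$. Call $a$ {\it admissible} if it has weight $0$, lies in $\jj^2$, and satisfies $a_0\in\jj$. Then all $a_i$ lie in $\jj$. Admissible elements act on $K$ as commuting nilpotent operators.

\begin{Lemma}\label{L:4.2}
An element of $K$ killed by all admissible elements is flat.
\end{Lemma}
\begin{proof}
Suppose first that some variable of $\A$ of nonzero weight does not vanish at $w(o)$. A power $\upsilon$ of it is a unit of weight $1$. Multiply each of the other $s$ variables by a power of $\upsilon$ to give it weight $0$, and subtract its value at $w(o)$. This gives $v_1,\dots,v_s\in\jj$.

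{\it Case 1: $n$ is even, or $P(o)\ne0$.} Then $K$ is a free module over $\k[v_1,\dots,v_s]/(v_1^p,\dots,v_s^p)$, and all $v_iv_j$ are admissible. An element killed by them lies in $(v_1,\dots,v_s)^{N-1}K$. It is flat because $N-1\ge3$.

In each remaining case $K$ has a basis of monomials. We shall find, for each basis element that is not flat, an admissible monomial that does not kill it. This suffices, because multiplication by that monomial sends the basis elements it does not kill to distinct basis elements.

{\it Case 2: $n$ is odd and $P(o)=0$.} Let $v_1$ be the element obtained from $T$. A basis of $K$ is given by $f=\upsilon v_1^bv'$, where $b\in\{0,2,\dots,p-1,p+1\}$ and $v'$ is a monomial in $v_2,\dots,v_s$ with exponents $<p$. Such an element is flat unless
\begin{equation}\label{eq:list}
b=0,\ \deg v'\le2,\qquad\text{or}\qquad b=2,\ \deg v'\le1,\qquad\text{or}\qquad b=3,\ v'=1.
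\end{equation}
None of these is killed by $v_1^{p+1-b}$, which is admissible if $p+1-b\ge3$. The only exception is $p=3$, $b=2$. Then $s\ge2$, and we use the admissible element $v_1^2v_2$.

Suppose now that all variables of nonzero weight vanish at $w(o)$. We use the basis $\B$.

{\it Case 3: $m\ge2$.} Basis elements of degree $\ge3$ in $H_1,\dots,H_m$ are flat. So are those of degree $2$. Indeed, for even $n$ they have the form $(0,H^a)$. For odd $n$ the congruence $(m+2)b\equiv-1$ forces $b\ge2$, and forces $T$ to have nonzero weight, so that $T\in\ii$. Given a basis element of degree $\le1$, choose $H_j$ not occurring in it and $i\ne j$. The admissible element $H_i^{p-2}H_j^2$ does not kill it.

{\it Case 4: $n=3$.} Then $p>3$ and $w(o)=0$. As in \eqref{eq:list}, a basis element that is not flat is one of $1,H_1,H_1^2,T^2,T^2H_1,T^3$. These have weights $0,1,2,6,7,9$, so only $H_1$ and, for $p=5$, $T^2$ occur. Neither is killed by the admissible element $T^{p-1}H_1^3$.
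\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{main3}]
Since $M(\L)=p^r$, the complement of $\Omega$ lies in $\Psi^{-1}(\mathcal X)$. By (B) and Theorem~\ref{main1} it has codimension $\ge2$. So $\Omega$ is the smooth locus of $\Specm Z$ by (C).

Represent a point of $\Specm Z$ by the pair $(\xi,u)\in\L^*\times K$ such that $\xi(b)$ is the value of $z_b$ and $(g,u)$ is the value of $u_g$. If $\chi$ is its $p$-character, then $\xi(b)=\chi(b)^p$. As $\L$ is defined over $\Fp$, the function $\xi$ is regular if and only if $\chi$ is. Put $A_i(u)=(e_i,u)$ for $1\le i\le m$ and $A_{m+1}(u)=\frac12(u,u)$. By Theorem~\ref{main2}, $\Specm Z$ is the complete intersection
$$(g,u)^p=F_g(\xi)+\textstyle\sum_{i=0}^mg_i^\circ(\xi)A_{i+1}(u)\qquad(g\in\B).$$
Differentiating with respect to $u$ and $\xi$, we see that $(\xi,u)$ is singular if and only if some nonzero $g\in K$ satisfies
\begin{align}
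&\textstyle\sum_{i=0}^{m-1}g_i^\circ(\xi)\,e_{i+1}+g_m^\circ(\xi)\,u=0,\label{eq:J1}\\
&\Phi_g(\xi)+\textstyle\sum_{i=0}^mA_{i+1}(u)\,(dg_i^\circ)_\xi=0.\label{eq:J2}
\end{align}

Let $\xi$ be singular. The space $\{g\in K\mid\Phi_g(\xi)=0\}$ is nonzero by Theorem~\ref{main1}, and by \eqref{eq:mult} it is stable under admissible elements. So it contains some $g\ne0$ killed by all of them. By Lemma~\ref{L:4.2} this $g$ is flat, and therefore satisfies \eqref{eq:J1} and \eqref{eq:J2} for every $u$. Thus all points over $\xi$ are singular.

Let $\xi$ be regular, and suppose that $g\ne0$ satisfies both equations. Then $D=\Phi_g(\xi)\ne0$, so $g$ is not flat by \eqref{eq:J2}. By Lemma~\ref{L:4.2} there is an admissible $a$ with $ag\ne0$ in $K$. The ideal $\J$ of $\tO$ generated by $\jj(w)$ is proper and stable under $X$ and $E$. By \eqref{eq:J2} and the chain rule, Lemma~\ref{L:4.1} applies to $D$. Since $a(w)\in\J^2$ and $a_i(w)\in\J$, formula \eqref{eq:mult} shows that $\Phi_{ag}(\xi)$ kills $\O$. So $\Phi_{ag}(\xi)=0$, contrary to Theorem~\ref{main1}. Thus all points over $\xi$ are smooth.
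\end{proof}

\subsection{}
We finish by counting the points in the fibres of $\Psi$.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\chi\in\L^*$ be arbitrary, and use the notation of \ref{ss:4.2} with $\xi=\chi$. Write $\tau=\tau(\chi)$ and $c_i=\tau_i(w(o))$. Let $k$ be the least $i$ with $c_i\ne0$, and put $k=m+1$ if there is none. We first show that $\Psi^{-1}(\chi)$ has $p^{m+1-k}$ points.

Define $\ell_i\in K$ by $(g,\ell_i)=g_i^\circ(\chi)$ for all $g\in K$. For admissible $a$, formula \eqref{eq:form} gives $(g,a\ell_i)=(ag,\ell_i)=0$. So $\ell_i$ is flat by Lemma~\ref{L:4.2}, and $(\ell_i,\ell_j)=0$ for all $i,j$. Taking $p$-th roots in \eqref{eq:rel}, we see that the points over $\chi$ are the vectors $u=\tau+\sum_{i=0}^m\beta_i\ell_i$ with $\beta_i^p=A_{i+1}(u)$. These conditions read
$$\beta_i^p=A_{i+1}(\tau)+\beta_{i+1}\quad(0\le i<m),\qquad\beta_m^p=A_{m+1}(\tau)+\textstyle\sum_{i=0}^mc_i\beta_i .$$
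They reduce to a single equation $\beta_0^{p^{m+1}}-\sum_ic_i\beta_0^{p^i}=\mathrm{const}$, which has $p^{m+1-k}$ solutions. On the dense set $G\Lambda^\circ$ this number is $p^{m+1}$, because $k=0$ on $\Lambda^\circ$ by \eqref{eq:tau}. Hence $Q/Q_p$ has separable degree $p^{m+1}$.

Now let $\chi$ be regular. By Theorem~\ref{main3}, $U_\chi(\L)$ is an Azumaya algebra of degree $p^r$ over the fibre of $Z$ at $\chi$. That fibre is a $\k$-algebra of dimension $p^l$. So $U_\chi(\L)$ is a matrix algebra over it and has $p^{m+1-k}$ simple modules.

The stabiliser $\L_\chi\cong K$ is abelian. Put $e_{m+1}=\tau$. By Lemma~\ref{L:2.1}, the $p$-mapping is the composite of
$$K\to\k^{m+1},\ \ g\mapsto(g_i^\circ(\chi)),\qquad\text{and}\qquad\k^{m+1}\to K,\ \ (b_i)\mapsto\textstyle\sum_ib_i^pe_{i+1}.$$
The dimension of the maximal torus is the rank of a high power of this map. We may compute it from the composite in the opposite order. That composite sends the standard basis vector $\mathbf b_i$ to $\mathbf b_{i+1}$ for $i<m$, and $\mathbf b_m$ to $\sum_ic_i\mathbf b_i$. The image of its high powers is spanned by $\mathbf b_k,\dots,\mathbf b_m$, so $d=m+1-k$.
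\end{proof}

\end{document}
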